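\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,times,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\re}{Re}

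\begin{document}

\title[Equivariant transversality in Floer theory]{Equivariant transversality in Floer theory through stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that equivariant transversality can always be achieved in exact Floer theory after stabilization. Let a compact Lie group act on the data of Lagrangian or Hamiltonian Floer theory; in the second case it may also rotate loops. After products with representations and invariant perturbations, which preserve Floer homology, an invariant compatible almost complex structure is regular for the trajectories of every index. Nothing is assumed about the fixed loci or their normal bundles. In particular, after stabilizing an autonomous Hamiltonian, a time-independent almost complex structure is regular for all Floer cylinders, multiple covers included. An example shows that exactness cannot be dropped.
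\end{abstract}

\maketitle

\section{Introduction}

Symmetry and transversality have been in conflict since the early days of Floer theory. The theorem of Floer--Hofer--Salamon \cite{FHS} on time-independent almost complex structures excludes multiply covered cylinders, and that of Khovanov--Seidel \cite{KS} on involutions excludes strips in the fixed locus. Equivariant transversality often fails for finite groups and is regarded as rare for groups of positive dimension \cite{HLS2}. General constructions of equivariant Floer theory therefore go around it. They use either families of non-invariant data \cite{HLS1,HLS2,Caz} or virtual techniques \cite{CH,BH,Fuk,Rez}.

In finite dimensions the conflict can be removed. An invariant function can be modified into a \emph{stable} one, whose negative Hessian directions are fixed by the stabilizers \cite{May}. A generic invariant metric is then Morse-Bott-Smale. This was proved by Bao--Lawson \cite{BL} for finite groups and by Bao--Huq--Ning \cite{BHN} for compact Lie groups, and it supplies the transversality that Austin--Braam \cite{AB} had to assume. We prove the corresponding theorem in Floer theory. There are three difficulties.

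\begin{enumerate}
\item[(D1)] An isotypic part of the linearized operator along a symmetric trajectory may have negative index. No perturbation of the almost complex structure repairs this (Example~\ref{ex:index}).
\item[(D2)] The Hessian of the action functional has infinitely many negative eigenvalues, so the finite-dimensional stability condition cannot be imposed. Moreover, isotypic parts of nonnegative index can still acquire cokernels along moduli spaces of positive dimension.
\item[(D3)] Invariant perturbations cannot be localized along a trajectory in the usual way. The trajectory may be multiply covered, or each of its points may have a nontrivial stabilizer although the trajectory has none.
\end{enumerate}

The closest earlier results are due to Seidel--Smith \cite{SS} for $\ZZ_2$ and to Bao--Lawson--Mak \cite{BLM} for $\ZZ_p$ with $p$ an odd prime. On the way to their localization theorems, they obtain regular invariant almost complex structures for exact Lagrangians after a product with a representation and an equivariant isotopy. Both assume a \emph{stable normal trivialization} of the fixed locus, a topological condition that makes the normal operators constant. We allow the same kinds of modification. We need no condition on the fixed loci, and we treat all compact Lie groups, including those that rotate the domain.

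\medskip
\noindent\textbf{Key observation.}
Stability is needed only for the negative eigenvalues in a small window $(-\kappa,0)$, provided that all linearized operators are surjective with exponential weight $\kappa$. Both conditions can be arranged at once. For each critical value of the action we add a copy of a representation $E$, on which the Hamiltonian is negative definite at the generators above that value and zero at the others. This adds a copy of $E$ to the weighted kernel along every nonconstant trajectory, and we use that copy to kill the cokernel. We then resolve the degenerate directions by a stable function in the sense of \cite{BHN}. One more complex coordinate, which records how far a trajectory has travelled, deals with (D3).

\medskip

Killing cokernels with a finite-dimensional representation is the thickening used in Kuranishi theory; see for example \cite{Fuk,BH,AMS,Rez}. Here the thickening is realized inside an ordinary Floer equation, and no obstruction bundle is left over. The new generators lie on spheres around the old ones, as in \cite{BL,BHN}. Morse complexes of spheres also enter the stabilized complex of \cite{BLM}, which is not itself the Floer complex of a pair of Lagrangians.

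\subsection{Main results}
Let a compact Lie group $G$ act on a symplectic manifold $(M,\omega)$, preserving $\omega$. We treat two cases together.
\begin{itemize}
\item \emph{Strips.} Here $\TT=[0,1]$ carries the trivial action. We are given properly embedded invariant Lagrangians $L_0,L_1$, and \emph{paths} $x\colon\TT\to M$ run from $L_0$ to $L_1$.
\item \emph{Cylinders.} Here $\TT=\R/\ZZ$, paths are loops, and $G$ acts on $\TT$ through a homomorphism $G\to\R/\ZZ$, which may be trivial.
\end{itemize}
The group acts on $\TT\times M$, and hence on paths through their graphs. Fix an invariant union $\mathcal P$ of components of the path space.

A \emph{datum} $(H,J)$ consists of a smooth Hamiltonian $H_t$ and a smooth family of compatible almost complex structures $J_t$, $t\in\TT$, both invariant under the action on $\TT\times M$. We use the metrics $\omega(\cdot,J_t\cdot)$ and the convention $\omega(\cdot,X_H)=dH_t$, so that $\nabla H_t=-J_tX_H$. A \emph{generator} is a path $x\in\mathcal P$ with $\dot x=X_H(x)$. A \emph{trajectory} is a solution $u\colon\R\times\TT\to M$ of
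\begin{equation}\label{eq:floer}
\p_su+J_t(u)\bigl(\p_tu-X_H(u)\bigr)=0,\qquad u(s,\cdot)\in\mathcal P,
\end{equation}
with relatively compact image and finite energy $\int|\p_su|^2$. We call it constant if $\p_su=0$. All data are subject to the following conditions.

\begin{assumption}\label{ass}\hfill
\begin{enumerate}
\item \emph{Exactness.} The form $\omega$ vanishes on $\pi_2(M)$ and, for strips, on $\pi_2(M,L_0)$ and $\pi_2(M,L_1)$. There is an invariant function $\act_H$ on $\mathcal P$ with $d\act_H(x)\xi=\int_\TT\omega(\dot x-X_H,\xi)\,dt$.
\item \emph{Convexity.} $M$ is exhausted by compact invariant sets $M_1,M_2,\dots$, each in the interior of the next and preserved by the flow of $H$. All generators lie in the interior of $M_1$. If a smooth family of paths $u\colon \R\times\TT\to M$ solves the equation in \eqref{eq:floer} on $\Omega=u^{-1}(M\setminus M_R)$, and $\Omega$ is bounded, then $\Omega$ is empty.
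\end{enumerate}
\end{assumption}

These conditions hold on a Liouville manifold with invariant Liouville form, if the $L_i$ are exact and compact or conical, and if at infinity $J$ has contact type and $H$ is linear without generators. They also hold for contractible loops in a closed symplectically aspherical manifold.

Let $D_u$ be the linearization of \eqref{eq:floer} and $D_u^*$ its formal adjoint. For strips, both act on sections tangent to the Lagrangians along the boundary. At a generator $x$ we have $D_x=\p_s+A_x$, where the self-adjoint operator $A_x$ is the Hessian of $\act_H$.

\begin{definition}[$G$-Morse-Bott]
A generator $x$ is \emph{nondegenerate} if $\ker A_x=T_x(G\cdot x)$. A datum is \emph{$G$-Morse-Bott} if all its generators are nondegenerate. They then form finitely many $G$-orbits.
\end{definition}

\begin{definition}[Morse-Bott-Smale]
A trajectory $u$ of a $G$-Morse-Bott datum is \emph{regular} if $D_u^*\eta=0$ has no nonzero solution tending to $0$ as $s\to\pm\infty$. This means that the space of trajectories is cut out transversely at $u$. The datum is \emph{Morse-Bott-Smale} if every trajectory is regular and the evaluation maps at both ends are submersions onto the orbits of generators.
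\end{definition}

For finite $G$ these are the usual nondegeneracy and regularity conditions.

\begin{definition}[Stabilization]\label{def:stabilization}
A \emph{stabilization} of $(M,H,J)$ is the result of finitely many moves of two kinds.
\begin{enumerate}
\item Change $(H,J)$ invariantly over a compact subset of $M$.
\item Choose an orthogonal representation $V$ of $G$ and an equivariant symmetric operator $\Lambda$ on $V$ with eigenvalues in $[-1,1]\setminus\{0\}$. Pass to $M\times V_\CC$, with Lagrangians $L_i\times V$ in the case of strips, and to the \emph{product datum} $(H+\frac12\la\Lambda v,v\ra,\,J\oplus i)$.
\end{enumerate}
\end{definition}

The first move preserves Floer homology, by continuation. The second changes neither the generators nor the trajectories (Lemma~\ref{lem:moves}), and at most shifts degrees.

\begin{theorem}\label{thm:main}
For every compact Lie group $G$, every datum satisfying Assumption~\ref{ass} has a stabilization that is Morse-Bott-Smale.
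\end{theorem}

We state two special cases separately.

\begin{corollary}\label{cor:lag}
Let $G$ act on a Liouville manifold $M$, preserving the Liouville form and two closed exact Lagrangians $L_0,L_1$. There are a representation $V$, an equivariant Hamiltonian diffeomorphism $\phi$ of $M\times V_\CC$, and a family $J_t$ of invariant compatible almost complex structures with the following properties. The Lagrangians $L_0\times V$ and $\phi(L_1\times V)$ have the same Floer homology as $L_0$ and $L_1$. They meet cleanly in finitely many orbits, hence transversely if $G$ is finite. All $J$-holomorphic strips between them are regular.
\end{corollary}

\begin{corollary}\label{cor:aut}
Let $(H,J)$ be a time-independent datum for cylinders. By products with Hermitian quadratic forms and compactly supported time-independent changes, one can turn it into a time-independent datum on some $M\times\CC^N$ with the same Floer homology, such that the one-periodic orbits are nondegenerate modulo rotation and all Floer cylinders, including multiple covers, are regular. The same holds with ``$\frac1k$-periodic'' in place of ``time-independent'', and the orbits are then nondegenerate in the usual sense.
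\end{corollary}

Theorem~\ref{thm:main} is proved in two parts, joined by the following notion. For $\kappa>0$, call a trajectory $u$ of any datum \emph{$\kappa$-regular} if $D_u^*\eta=0$ has no nonzero solution for which $e^{\kappa s}\eta$ is bounded.

\begin{definition}[Stable]\label{def:stable}
A $G$-Morse-Bott datum is \emph{stable} if there is $\kappa\in(0,1)$ such that
\begin{enumerate}
\item[(S1)] at each generator $x$, every eigenvector of $A_x$ with eigenvalue in $(-\kappa,0)$ is fixed by $\stab(x)$;
\item[(S2)] every trajectory, constant or not, is $\kappa$-regular.
\end{enumerate}
\end{definition}

\begin{remark}
Consider a finite-dimensional gradient flow, scaled so that the Hessian has norm less than $\kappa$ everywhere. Then (S2) is automatic, and (S1) is the stability condition of \cite[Definition 1.4]{BHN}.
\end{remark}

\begin{theorem}\label{thm:stabilization}
Every datum has a stabilization that is stable.
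\end{theorem}

\begin{theorem}\label{thm:generic}
Let $(H,J)$ be stable, and let $G$ act trivially on $\CC$. For small $a>0$ there are a compactly supported invariant perturbation $H'$ of $H+\frac a2|z|^2$ on $M\times\CC$ and a finite set $F\subset\CC$ with the following property. If $J'$ is generic among the small compactly supported invariant perturbations of $J\oplus i$ that leave it unchanged along $M\times F$, then $(H',J')$ is Morse-Bott-Smale.
\end{theorem}

Here ``generic'' refers to a residual subset of a ball in a Banach space of smooth perturbations, specified in Section~\ref{sec:generic}. Theorem~\ref{thm:main} follows at once from these two theorems, which are the Floer-theoretic counterparts of \cite[Theorems 1.6 and 1.8]{BHN}. It is false without exactness (Example~\ref{ex:blowup}). We do not know whether the factor $V_\CC$ can be omitted.

Sections~\ref{sec:stab} and~\ref{sec:generic} prove Theorems~\ref{thm:stabilization} and~\ref{thm:generic}. Section~\ref{sec:moduli} describes the resulting moduli spaces and deduces the corollaries. Section~\ref{sec:examples} contains the two examples.

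\section{Stabilization}\label{sec:stab}

\subsection{Analytic preliminaries}
We use the following standard facts about a trajectory $u$ of a $G$-Morse-Bott datum. None of them involves the group. See \cite{RS,Sch,BO} and \cite[Appendix A]{Sie} for the asymptotics and the Fredholm theory, and \cite{FHS} for unique continuation and (A3).
\begin{enumerate}
\item[(A1)] As $s\to\pm\infty$, $u(s,\cdot)$ converges to generators $x_\pm$, exponentially with all derivatives.
\item[(A2)] A nonzero solution of $D_u\xi=0$ of at most exponential growth has the form $e^{-\lambda s}(\zeta(t)+o(1))$ at each end, uniformly in $t$. Here $\zeta$ is an eigenvector of $A_{x_\pm}$ with eigenvalue $\lambda$. The same holds for $D_u^*\eta=0$, with $e^{\lambda s}$ in place of $e^{-\lambda s}$. A solution that vanishes on an open set is zero.
\item[(A3)] If $u$ is nonconstant, the points $(s,t)$ with $\p_su(s,t)\ne0$, $u(s,t)\neq x_\pm(t)$ and $u(s,t)\notin u(\R\setminus\{s\},t)$ form an open dense set. We call them \emph{injective points}.
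\item[(A4)] The trajectories between two orbits of generators are the zeros of a Fredholm section over a Banach manifold of maps that converge exponentially to points of these orbits. Its cokernel at $u$ is the space of solutions of $D_u^*\eta=0$ that tend to $0$ at both ends.
\end{enumerate}

A \emph{variation} of $J$ is a smooth family $Y_t$ of symmetric endomorphisms of $TM$ that anticommute with $J_t$. If $Y$ is a variation, so is $JY$, and $Je^Y$ is a compatible almost complex structure. Since $\p_tu-X_H=J\p_su$ on a trajectory, replacing $J$ by $Je^Y$ changes the left side of \eqref{eq:floer} by $Y\p_su$ to first order. At a single point, a variation can send a given nonzero vector to any vector.

Write $\db=\p_s+i\p_t$. Put $\KK=\R$ for strips and $\KK=\CC$ for cylinders. For $f\colon\R\times\TT\to\CC$, let $\la f\ra(s)$ be the orthogonal projection of $\int_\TT f(s,t)\,dt$ to $\KK$.

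\begin{lemma}\label{lem:scalar}
There are a constant $C_0$ and a linear operator $\Gamma$ on bounded measurable functions such that $\Gamma f$ is continuous and real on the boundary, $\db\Gamma f=f-\la f\ra$, and $\|\Gamma f\|_\infty\le C_0\|f\|_\infty$. Thus
\[
\Phi_f(s,t)=\int_0^s\la f\ra+\Gamma f(s,t)
\]
solves $\db\Phi_f=f$. Bounded pointwise convergence of $f$ implies pointwise convergence of $\Phi_f$. Moreover, let $w$ be bounded and real on the boundary.
\begin{enumerate}
\item If $\db w$ is bounded, then $\la w\ra'=\la\db w\ra$ and $w-\la w\ra=\Gamma\db w$.
\item If $\db w=fw$ with $|f|\le2$, then $w\in\KK\, e^{\Phi_f}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For strips, extend all functions by $f(s,-t)=\overline{f(s,t)}$. We may then work on a cylinder of circumference $P\in\{1,2\}$, where $\la f\ra$ is the mean over the circle. Let $\Gamma$ be convolution with the integrable function
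\[
\frac1{2P}\Bigl(\coth\frac{\pi(s+it)}{P}-\operatorname{sign}s\Bigr).
\]
The first term is a fundamental solution of $\db$ and the second removes its mean. This gives the properties of $\Gamma$, and also $\la\Gamma f\ra=0$. In (1), the function $w-\la w\ra-\Gamma\db w$ is bounded and holomorphic with mean zero, so it vanishes. In (2), $e^{-\Phi_f}w$ is holomorphic and $O(e^{2|s|})$. Since $2<2\pi/P$, its Laurent series in $e^{2\pi(s+it)/P}$ is constant.
\end{proof}

\begin{lemma}\label{lem:moves}
Both moves of Definition~\ref{def:stabilization} preserve Assumption~\ref{ass}. The trajectories of a product datum are the maps $(u,0)$, where $u$ is a trajectory of $(H,J)$.
\end{lemma}

\begin{proof}
In an eigenbasis of $\Lambda$, the $V_\CC$-component of the equation is $\db v_k+\lambda_kv_k=0$. Its bounded solutions vanish by Lemma~\ref{lem:scalar}(2), which proves the second statement. Exactness is clearly preserved. For convexity after the first move, discard finitely many $M_R$. After the second, use the products of $M_R$ with the balls $\{|v|\le R\}$ and apply the maximum principle in each factor. It holds in $V_\CC$ because $e^{\lambda_ks}v_k$ is holomorphic, so $|v|^2$ is subharmonic after reflection in the boundary.
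\end{proof}

\begin{lemma}\label{lem:compact}
Let $(H_\nu,J_\nu)$ be data that agree with $(H,J)$ outside a fixed compact set. Suppose that $J_\nu\to J$ in $C^2$, that $H_\nu\to H$ in $C^1$, and that $H_\nu-H$ is bounded in $C^2$. Let $u_\nu$ be trajectories of $(H_\nu,J_\nu)$.
\begin{enumerate}
\item The $u_\nu$ lie in a fixed compact set and have uniformly bounded energies and gradients. A subsequence converges in $C^1_{\mathrm{loc}}$ to a trajectory of $(H,J)$.
\item If $H_\nu\to H$ in $C^2$ and no $u_\nu$ is $\kappa$-regular, then suitable translates subconverge to a trajectory that is not $\kappa$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R$ so that the data agree outside $M_R$ and all their generators lie in its interior. Exactness excludes bubbling. Hence solutions with values in a compact set and bounded energy have bounded gradients, and are locally bounded in $W^{2,p}$ for all $p<\infty$. Applied to the translates of one $u_\nu$, this shows that $u_\nu(s,\cdot)$ approaches the set of generators as $s\to\pm\infty$. Convexity then confines $u_\nu$ to $M_R$. Its energy is a difference of actions of generators, and so is bounded independently of $\nu$. This gives (1).

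For (2), take nonzero $\eta_\nu\in\ker D_{u_\nu}^*$ with $e^{\kappa s}\eta_\nu$ bounded. Translate and rescale so that
\begin{equation}\label{eq:normalize}
|\eta_\nu(s,t)|\le2e^{-\kappa s},\qquad\max_t|\eta_\nu(0,t)|=1 .
\end{equation}
Along a subsequence $u_\nu\to u$. The leading coefficients of $D_{u_\nu}^*$ converge in $C^1_{\mathrm{loc}}$ and the others in $C^0_{\mathrm{loc}}$. By the local $W^{1,p}$ estimates, $\eta_\nu$ subconverges locally uniformly to a solution of $D_u^*\eta=0$ that also satisfies \eqref{eq:normalize}.
\end{proof}

Generators, and elements of $\ker A_x$, solve first order ordinary differential equations. So if $S$ is an orbit of generators, the map $(t,x)\mapsto(t,x(t))$ embeds $\TT\times S$ equivariantly in $\TT\times M$. We denote its image by $\widehat S$. Distinct orbits have disjoint images. A vector field $\zeta$ along $x\in S$ that is fixed by $\stab(x)$ extends to an invariant field along $\widehat S$, equal to $g\cdot\zeta$ along $g\cdot x$.

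The next lemma is the analogue of Wasserman's density theorem \cite{Was}.

\begin{lemma}\label{lem:nondeg}
Every datum becomes $G$-Morse-Bott after a compactly supported invariant change of $H$.
\end{lemma}

\begin{proof}
Let $k$ range over the Fr\'echet space of invariant functions that vanish outside $\TT\times M_1$. The generators of $H+k$ lie in the interior of $M_1$. We show that they are all nondegenerate for a residual set of $k$.

Fix $k_0$ and a generator $x$ of $H+k_0$, with stabilizer $K$ and orbit $S$. In the manifold of $K$-fixed $W^{1,2}$-paths, let $\Sigma$ be a small closed ball through $x$, complementary to the orbit of the normalizer $N(K)$. For $k$ near $k_0$, the critical points of $\act_{H+k}|_\Sigma$ are generators with stabilizer $K$, and every such generator near $x$ is $N(K)$-equivalent to one of them. There are countably many conjugacy classes of closed subgroups, and the space of pairs $(k,x)$ is second countable. By Baire's theorem it is enough to prove that all generators in $\Sigma$ are nondegenerate for an open dense set of $k$ near $k_0$. Openness follows from the compactness of the set of generators and the semicontinuity of $\dim\ker A$.

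For density, let $\xi\in\ker A_x$ be $K$-fixed and not tangent to $S$. Its invariant extension is nowhere tangent to $\widehat S$, since an element of $\ker A_x$ is determined by its value at one time. Hence some invariant function $f$ has $df(\xi)=1$ along $x$. Adding finitely many such functions as parameters makes $d(\act_{H+k}|_\Sigma)$ transverse to zero near $(k_0,x)$. Shrink $\Sigma$ accordingly. By Sard's theorem, for a dense set of $k$ near $k_0$ the action is a Morse function on a slightly larger ball than $\Sigma$, with finitely many critical points.

For such a $k$, let $\tau$ be an invariant function that equals the fiberwise squared distance to $\widehat{G\cdot y}$ near this submanifold, for each of these critical points $y$. Adding a small positive multiple of $\tau$ to $k$ does not change the critical points in $\Sigma$. It adds to $A_y$ a small semidefinite form whose null space within $\ker A_y$ is $T_y(G\cdot y)$. So each $y$ becomes nondegenerate.
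\end{proof}

For a $G$-Morse-Bott datum, let $\alpha_1<\dots<\alpha_n$ be the critical values of $\act_H$. Let $Z_j$ be the set of generators of action $\alpha_j$, and $Z=\bigcup Z_j$. Choose disjoint, relatively compact, invariant open neighborhoods $O_j\subset\TT\times M$ of the $\widehat Z_j$. We take them tubular, so that there are smooth equivariant maps $\pi_j\colon O_j\to Z_j$ with $\pi_j(t,x(t))=x$. Apart from a bounded amount of time, trajectories visit these neighborhoods in order.

\begin{lemma}\label{lem:itinerary}
There is a constant $\Theta$, depending only on $(H,J)$ and the $O_j$, with the following property. For each trajectory $u$ there are a nonincreasing function $\ell\colon\R\to\{1,\dots,n\}$ and a set $B\subset\{\ell>\min\ell\}$ of measure at most $\Theta$ such that the graph of $u(s,\cdot)$ lies in $O_{\ell(s)}$ for all $s\notin B$.

The same holds, with the same $\Theta$, for the $M$-components of the trajectories of any sufficiently $C^2$-small perturbation, with fixed compact support, of a given product datum.
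\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact}(1) we can choose $e>0$, less than half of every gap $\alpha_{j+1}-\alpha_j$, and then $\delta>0$, so that all trajectories satisfy the following.
\begin{itemize}
\item If the energy on $[s-1,s+1]\times\TT$ is at most $2e$, then the graph of $u(s,\cdot)$ lies in some $O_j$.
\item If $\|\p_su(s,\cdot)\|_{L^2}\le\delta$, then for some $j$ the graph lies in $O_j$ and $|\act(u(s,\cdot))-\alpha_j|<e$.
\end{itemize}
The hypotheses here are closed and the conclusions are open under $C^1_{\mathrm{loc}}$ convergence. By Lemmas~\ref{lem:moves} and~\ref{lem:compact}(1), both statements persist for small perturbations of a product datum, where we use the full energy and action and the graph of the $M$-component.

Let $\ell_0(s)$ be the least $j$ with $\act(u(s,\cdot))<\alpha_j+e$. This function is nonincreasing. The graph lies in $O_{\ell_0(s)}$ outside the set $B_0=\{s:\|\p_su(s,\cdot)\|_{L^2}>\delta\}$, whose measure is at most $(\alpha_n-\alpha_1+2e)/\delta^2$. Put $k=\min\ell_0$ and $s_*=\inf\ell_0^{-1}(k)\geq-\infty$. The energy on $\{s\ge s_*\}$ is at most $2e$, so by connectedness the graph lies in $O_k$ for $s\ge s_*+1$. If $s_*=-\infty$, take $\ell=k$ and $B=\emptyset$. Otherwise let $\ell=k+1$ on $[s_*,s_*+1)$ and $\ell=\ell_0$ elsewhere, and let $B$ be the union of this interval with $B_0\cap(-\infty,s_*)$.
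\end{proof}

\subsection{Killing the cokernels}
By Lemma~\ref{lem:nondeg} we may assume that $(H,J)$ is $G$-Morse-Bott. Fix $\kappa\in(0,\frac12)$ such that no $A_x$ has a nonzero eigenvalue in $[-2\kappa,2\kappa]$. In particular the constant trajectories are $\kappa$-regular. For $b=1,\dots,n$ choose a compactly supported invariant function $\beta_b\colon\TT\times M\to[0,1]$ with
\[
\beta_b=1\text{ on }O_j\text{ for }j\le b,\qquad\beta_b=0\text{ on }O_j\text{ for }j>b .
\]
A trajectory $u$ from $Z_{j_-}$ to $Z_{j_+}$ \emph{crosses} $b$ if $j_+\le b<j_-$. In that case put
\[
w_{u,b}=e^{\Phi_f},\qquad f(s,t)=1-\beta_b(t,u(s,t)).
\]
This function vanishes nowhere, and $\log|w_{u,b}|=\min(s,0)+O(1)$. Hence $e^{-\kappa s}w_{u,b}$ decays exponentially at both ends. Below, complex scalars act on $TM$ through $J_t$.

\begin{lemma}\label{lem:E}
There is a finite-dimensional $G$-invariant space $E$ of variations of $J$, compactly supported in $(\TT\times M)\setminus\widehat Z$, with the following property. Let $u$ be a trajectory, and let $\eta\in\ker D_u^*$ have $e^{\kappa s}\eta$ bounded. If
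\begin{equation}\label{eq:orth}
\int_{\R\times\TT}\bigl\la\eta,\,w_{u,b}\,Y\p_su\bigr\ra=0
\end{equation}
for all $Y\in E$ and all $b$ crossed by $u$, then $\eta=0$.
\end{lemma}

\begin{proof}
The group acts on the space of all variations with compact support in $(\TT\times M)\setminus\widehat Z$. By the Peter--Weyl theorem, this space has finite-dimensional invariant subspaces $E_1\subset E_2\subset\cdots$ with $C^0$-dense union. Suppose that each $E_\nu$ fails, with a counterexample $(u_\nu,\eta_\nu)$. Translating $u$ translates $w_{u,b}$ and multiplies it by a positive constant, so we may assume \eqref{eq:normalize}. As in Lemma~\ref{lem:compact}, a subsequence converges to a pair $(u,\eta)$ with $\eta\ne0$. Then $u$ is not constant. It runs from $Z_{j_-}$ to $Z_{j_+}$ with $j_->j_+$, and we put $b=j_+$.

We claim that \eqref{eq:orth} passes to the limit. Choose $s_1>0$ such that the graph of $u(s,\cdot)$ lies in $O_{j_\pm}$ for $\pm s\ge s_1$, and put $s_2=s_1+2\Theta$. For large $\nu$ the same holds for $u_\nu$ when $s_1\le\pm s\le s_2$. The function $\ell_\nu$ of Lemma~\ref{lem:itinerary} therefore satisfies $\ell_\nu\le b$ on $[s_2,\infty)$ and $\ell_\nu>b$ on $(-\infty,-s_2]$. So $u_\nu$ crosses $b$. Outside a set of $s$ of measure at most $\Theta+2s_2$, the function $1-\beta_b(t,u_\nu)$ equals $1$ for $s<0$ and $0$ for $s>0$. By Lemma~\ref{lem:scalar},
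\[
|\eta_\nu|\,|w_{u_\nu,b}|\le Ce^{\min(s,0)-\kappa s}
\]
with $C$ independent of $\nu$, and $w_{u_\nu,b}\to w_{u,b}$ pointwise. The right side is integrable, and the $\p_su_\nu$ are uniformly bounded. Dominated convergence gives \eqref{eq:orth} for $(u,\eta,b)$ and all $Y\in\bigcup E_\nu$. By density it holds for all variations with compact support away from $\widehat Z$.

The graph of $u$ joins two different sets $\widehat Z_j$, so it misses $\widehat Z$ over a nonempty open set. Suppose that $\eta\neq0$ at an injective point $(s,t)$ of this set. Choose $Y$ so that the integrand of \eqref{eq:orth} is positive at $(s,t)$, and cut $Y$ off near $(t,u(s,t))$. The integral is then positive, which is impossible. So $\eta$ vanishes on an open set by (A3), and everywhere by (A2). This is a contradiction.
\end{proof}

\begin{construction}\label{con:thick}
Give $E$ an invariant inner product and put $V=E^{\oplus n}$. For $v=(v_1,\dots,v_n)\in V_\CC$ write
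\[
\rho_b=\tfrac12|v_b|^2,\qquad\rho=\sum_b\rho_b,\qquad Y_v=\sum_b\bigl(\re v_b+J\operatorname{Im}v_b\bigr).
\]
Thus $Y_v$ is a variation of $J$, and it depends equivariantly and complex linearly on $v$. Choose a nonincreasing function $\sigma\colon[0,\infty)\to[0,1]$ of compact support, equal to $1$ near $0$, with $\rho|\sigma'(\rho)|\le1$. For $0\le\varepsilon<1$ define, on $M\times V_\CC$,
\[
H^\varepsilon=H-\rho+(1-\varepsilon)\,\sigma(\rho)\sum_b\beta_b\rho_b,\qquad
\widetilde J=Je^{\sigma(\rho)Y_v}\oplus i .
\]
This datum is invariant, and it agrees with the product datum $(H-\rho,J\oplus i)$ outside a compact set.
\end{construction}

\begin{lemma}\label{lem:thick}\hfill
\begin{enumerate}
\item For $\varepsilon>0$, the trajectories of $(H^\varepsilon,\widetilde J)$ are the maps $(u,0)$, where $u$ is a trajectory of $(H,J)$.
\item Each such $(u,0)$ is a $\kappa$-regular trajectory of $(H^0,\widetilde J)$.
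\end{enumerate}
\end{lemma}

\begin{proof}
For every $\varepsilon$, the equation along $\{v=0\}$ is that of $(H,J)$. Since $\widetilde J$ is block diagonal, the equation for $v_b$ is $\db v_b=a_bv_b$, where
\[
a_b=-\frac{\p H^\varepsilon}{\p\rho_b}=1-(1-\varepsilon)\sigma\beta_b-(1-\varepsilon)\sigma'\sum_{b'}\beta_{b'}\rho_{b'}\in[\varepsilon,2].
\]
For $\varepsilon>0$ the function $e^{\Phi_{a_b}}$ is unbounded as $s\to+\infty$. So $v_b=0$ by Lemma~\ref{lem:scalar}(2), and (1) follows.

For $\varepsilon=0$, the linearized operator at $(u,0)$ is
\[
\widetilde D(\xi,v)=\bigl(D_u\xi+Y_v\p_su,\ (\db v_b-a_bv_b)_{b}\bigr),\qquad a_b=1-\beta_b(t,u).
\]
Let $(\eta,\eta_1,\dots,\eta_n)\in\ker\widetilde D^*$ be $O(e^{-\kappa s})$. Then $D_u^*\eta=0$. If $u$ crosses $b$ and $Y\in E$, consider the section whose only nonzero component is $v_b=w_{u,b}Y$. Its image under $\widetilde D$ is $(w_{u,b}Y\p_su,0)$. Since $e^{-\kappa s}w_{u,b}$ decays at both ends, we may integrate by parts, and we obtain \eqref{eq:orth}. Hence $\eta=0$ by Lemma~\ref{lem:E}.

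The remaining equations are now $-\p_s\eta_b+i\p_t\eta_b=a_b\eta_b$. The bounded function $w(s,t)=e^{-\kappa s}\eta_b(-s,t)$ solves $\db w=fw$ with $f(s,t)=a_b(-s,t)-\kappa$. If $w\ne0$, then $e^{\Phi_f}$ is bounded by Lemma~\ref{lem:scalar}(2). This forces $a_b=0$ at the negative end of $u$ and $a_b=1$ at the positive end, that is, $j_-\le b<j_+$. But the action does not increase along $u$. So every $\eta_b$ vanishes.
\end{proof}

\subsection{Resolving the degenerate directions}
Near $\widehat Z_j\times\{0\}$ we have $H^0=H-\sum_{b<j}\rho_b$ and $\widetilde J=J\oplus i$. Put
\[
W_j=\bigoplus_{b\ge j}E\otimes\KK\subset V_\CC,\qquad N_j=Z_j\times W_j,
\]
and regard $y=(x,q)\in N_j$ as the path $t\mapsto(x(t),q)$. For small $q$ this is a generator of $H^0$. Its Hessian $A^0_y$ is the direct sum of $A_x$ and copies of $i\p_t-1$ and $i\p_t$. Therefore
\begin{equation}\label{eq:gap}
\ker A^0_y=T_yN_j,\quad\text{and $A^0_y$ has no nonzero eigenvalue in $[-2\kappa,2\kappa]$.}
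\end{equation}

An invariant function on a finite-dimensional $G$-manifold is called \emph{stable $G$-Morse-Bott} if, at each critical point $y$, the kernel of its Hessian is $T_y(G\cdot y)$ and the negative eigenspace is fixed by $\stab(y)$. This does not depend on the invariant metric used. Such functions exist on every closed $G$-manifold \cite{May}, \cite[Theorem 1.6]{BHN}. The next lemma is the local model of \cite{BL} and \cite[Lemma 2.5]{BHN}.

\begin{lemma}\label{lem:h}
There is a stable $G$-Morse-Bott function $h_j=-\frac12|q|^2+k_j(x,q)$ on $N_j$ such that $k_j$ has compact support.
\end{lemma}

\begin{proof}
Take a stable $G$-Morse-Bott function $g$ on the product of $Z_j$ with the unit sphere of $W_j$. Let $\varphi(r)$ equal $\frac12r^2$ near $0$ and $-\frac12r^2$ for large $r$, with a nondegenerate maximum at $r=1$ and no other positive critical point. Let $\psi$ have compact support in $(0,\infty)$ and equal $1$ near $1$. For small $\delta>0$ put $h_j=\varphi(|q|)+\delta\psi(|q|)\,g(x,q/|q|)$. Its critical points are those of $g$ on $\{|q|=1\}$, together with $Z_j\times\{0\}$. At the former the Hessian gains one negative direction, the radial one, which is fixed by the stabilizer. At the latter the normal Hessian is positive definite.
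\end{proof}

\begin{construction}\label{con:resolve}
Let $q_j\colon V_\CC\to W_j$ be the orthogonal projection. Let $\gamma_j$ be an invariant function with compact support in $O_j\times V_\CC$, equal to $1$ near $\widehat Z_j\times\{0\}$. For $0<r\le1$ put
\[
H^{\varepsilon,r}=H^\varepsilon+\varepsilon r^2\sum_j\gamma_j\,k_j\bigl(\pi_j,\,q_j/r\bigr).
\]
The added term is $O(\varepsilon r)$ in $C^1$ and $O(\varepsilon)$ in $C^2$, uniformly in $r$. Near $\widehat Z_j\times\{0\}$, on a neighborhood independent of $\varepsilon$ and $r$, we have $H^{\varepsilon,r}=H^0+P$ with
\begin{equation}\label{eq:P}
P=\varepsilon\,h_{j,r}(\pi_j,q_j)-\tfrac\varepsilon2|p_j|^2,\qquad h_{j,r}(x,q)=r^2h_j(x,q/r).
\end{equation}
Here $p_j$ is the imaginary part of $(v_b)_{b\ge j}$ for strips, and $p_j=0$ for cylinders.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:stabilization}]
Fix $\varepsilon>0$ and let $r\to0$. By Lemmas~\ref{lem:compact}(1) and~\ref{lem:thick}(1), the supremum of $|v|$ over all trajectories of $(H^{\varepsilon,r},\widetilde J)$ tends to $0$, and the generators approach $Z\times\{0\}$ in $C^1$. Choose $r=r(\varepsilon)$ so that this supremum and these distances are at most $\varepsilon$. We show that $(H^{\varepsilon,r(\varepsilon)},\widetilde J)$ is stable for small $\varepsilon$. All implied constants below are independent of $\varepsilon$ and $r$.

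\smallskip
\emph{Condition (S2).} As $\varepsilon\to0$ we have $H^{\varepsilon,r(\varepsilon)}\to H^0$ in $C^2$, and every limit of trajectories has $v=0$. Such limits are $\kappa$-regular by Lemma~\ref{lem:thick}(2). So (S2) holds for small $\varepsilon$ by Lemma~\ref{lem:compact}(2).

\smallskip
\emph{The generators.} We claim that each generator is a critical point of some $h_{j,r}$. Give $N_j$ the $L^2$-metric. Write the generator as $\exp_y\xi$, where $y\in N_j$, $\xi$ is $L^2$-orthogonal to $T_yN_j$, and $\|\xi\|_{1,2}=O(\varepsilon)$. For strips we use an exponential map that preserves the boundary conditions. Since $P$ is $O(\varepsilon)$ in $C^2$, Hamilton's equation takes the form
\begin{equation}\label{eq:LS}
\bigl\|A^0_y\xi+\nabla P(y)\bigr\|_{L^2}=O\bigl(\varepsilon\|\xi\|_{1,2}\bigr).
\end{equation}
By \eqref{eq:P}, the functional $\int_\TT P\,dt$ restricts to $\varepsilon h_{j,r}$ on $N_j$. So the projection of $\nabla P(y)$ to $T_yN_j$ has norm $\varepsilon|dh_{j,r}(y)|$, while the projection of $A^0_y\xi$ is zero. Thus \eqref{eq:LS} gives $\varepsilon|dh_{j,r}(y)|=O(\varepsilon\|\xi\|_{1,2})$. On the other hand, the chain rule in \eqref{eq:P} gives $\|\nabla P(y)\|_{L^2}=O(\varepsilon|dh_{j,r}(y)|)$, because $p_j=0$ along $y$. Now \eqref{eq:gap} and \eqref{eq:LS} yield
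\[
\|\xi\|_{1,2}\le C\|A^0_y\xi\|_{L^2}=O\bigl(\varepsilon\|\xi\|_{1,2}\bigr).
\]
For small $\varepsilon$ this forces $\xi=0$ and $dh_{j,r}(y)=0$, as claimed.

\smallskip
\emph{Nondegeneracy and (S1).} Let $y=(x,q)$ be a generator, and let $\mu$ run over the eigenvalues of the Hessian of $h_{j,r}$ at $y$. The nonzero $\mu$ are bounded away from $0$, independently of $r$. Indeed, $T_yN_j$ is spanned by $W_j$ and the null space $T_y(G\cdot y)$, since $Z_j$ is a finite union of orbits. So the Hessian has as many positive and as many negative eigenvalues as its restriction to $W_j$. That restriction equals the corresponding restriction for $h_j$ at its critical point $(x,q/r)$, and the bound follows from the min-max principle.

The Hessian of the action at $y$ is $A_y=A^0_y+\nabla^2P$. The second term has norm $O(\varepsilon)$, and its compression to $\ker A_y^0$ has eigenvalues $\varepsilon\mu$. By \eqref{eq:gap} and first order perturbation theory, the eigenvalues of $A_y$ in $[-\kappa,\kappa]$ are the numbers $\varepsilon\mu+O(\varepsilon^2)$, counted with multiplicity. This holds separately on the $\stab(y)$-fixed subspace and on its orthogonal complement. On each of the two, the eigenvalues that correspond to $\mu=0$ are exactly zero, because $T_y(G\cdot y)\subset\ker A_y$, and the others have the sign of $\mu$. So $y$ is nondegenerate. Since $h_{j,r}$ is stable, no $\mu$ on the complement is negative. This proves (S1).
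\end{proof}

\section{Genericity of Morse-Bott-Smale almost complex structures}\label{sec:generic}

As in \cite[Lemma 3.5]{BHN}, the condition on the evaluation maps comes for free.

\begin{lemma}\label{lem:submersion}
A $G$-Morse-Bott datum whose trajectories are all regular is Morse-Bott-Smale.
\end{lemma}

\begin{proof}
The infinitesimal action of the Lie algebra on $u$ gives tangent vectors to the space of trajectories. Their limits span $T_{x_\pm}(G\cdot x_\pm)$.
\end{proof}

For a stable datum, the leading term of a cokernel element at the positive end is fixed by the stabilizer of the limit. It can therefore be detected by an invariant perturbation near the limiting orbit. The rest of the trajectory might also pass near that orbit and cancel this contribution. The extra coordinate $z$ will prevent that.

\begin{construction}\label{con:clock}
Let $(H,J)$ be a stable datum on $M$, with constant $\kappa$. Let $n$, $Z_j$, $O_j$ and $\Theta$ now refer to this datum. Choose $a>0$ such that
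\begin{equation}\label{eq:a}
(1+2C_0)\,a\le\frac1{9n},\qquad n\Theta a\le\frac14,
\end{equation}
and such that $2a$ is less than every positive eigenvalue of every $A_x$. Let $c\colon\TT\times M\to[0,n]$ be invariant, compactly supported, and equal to $j$ on $O_j$. Let $\chi$ be a compactly supported function on $\CC$, equal to $1$ on the unit disc $\mathbb D$. For $\varepsilon>0$ put
\[
H_\varepsilon=H+\tfrac a2|z|^2-a\varepsilon\,c\,\chi(z)\re z,\qquad F=\{\varepsilon,2\varepsilon,\dots,n\varepsilon\}.
\]
Consider the invariant variations of $J\oplus i$ that vanish outside the open set
\[
\mathcal O=\TT\times\operatorname{int}M_1\times(\operatorname{int}\mathbb D\setminus F).
\]
Let $\mathcal Y$ be a separable Banach space of such variations, continuously included in $C^\infty$, whose $C^0$-closure contains all those with compact support in $\mathcal O$. Floer's spaces of smooth sections with rapidly decreasing weights on the $C^k$-norms have this property. For $Y\in\mathcal Y$ put $J_Y=(J\oplus i)e^Y$.
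\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We show that, for small $\varepsilon$, the datum $(H_\varepsilon,J_Y)$ is Morse-Bott-Smale for a residual set of $Y$ in a small ball about $0\in\mathcal Y$. There are three steps.
\begin{enumerate}[label=\arabic*.]
\item The perturbed data are still stable.
\item Along a nonconstant trajectory, $z$ comes close to its limit only near the positive end.
\item Invariant variations supported near that end make the universal operator surjective.
\end{enumerate}

\medskip\noindent\textbf{Step 1}

\begin{claim}\label{claim:stable}
For small $\varepsilon$ and $Y$, the generators of $H_\varepsilon$ are the paths $(x,j\varepsilon)$ with $x\in Z_j$. Their Hessians are $A_x\oplus(i\p_t+a)$. The datum $(H_\varepsilon,J_Y)$ is stable with constant $\kappa$, and $|z|<1$ on all its trajectories.
\end{claim}

\begin{proof}[Proof of Claim]
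The datum is a $C^2$-small perturbation of the product datum $(H+\frac a2|z|^2,J\oplus i)$. By Lemma~\ref{lem:compact}(1), $z$ is uniformly small on trajectories, and the generators are close to $Z\times\{0\}$. Over $O_j\times\mathbb D$ we have $H_\varepsilon=H+\frac a2|z-j\varepsilon|^2$ up to a constant. This identifies the generators, and also their Hessians, because $Y$ vanishes along them. The spectrum of $i\p_t+a$ lies in $a+\pi\ZZ$ and so misses $[-1,0]$. Hence the generators are nondegenerate and (S1) holds. For the same reason, and by (S2) for $(H,J)$, all trajectories of the product datum are $\kappa$-regular. Lemma~\ref{lem:compact}(2) gives (S2) for the perturbation.
\end{proof}

\medskip\noindent\textbf{Step 2}

\begin{claim}\label{claim:clock}
For small $\varepsilon$ and $Y$, let $U=(u,z)$ be a nonconstant trajectory of $(H_\varepsilon,J_Y)$ with limit $(x,k\varepsilon)$ at $+\infty$. Then $|z-k\varepsilon|$ has a positive lower bound on each set $(-\infty,s]\times\TT$. Moreover, for some nonzero $\alpha\in\KK$,
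\begin{equation}\label{eq:clock}
z-k\varepsilon=e^{-as}\bigl(\alpha+o(1)\bigr),\qquad\p_sU=-ae^{-as}\bigl((0,\alpha)+o(1)\bigr)\qquad(s\to+\infty).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
The gradients of the trajectories are uniformly bounded, and $Y$ vanishes on $\{z\in F\}$. So if $\|Y\|_{C^1}$ is small enough, the function $y=z/\varepsilon$ satisfies
\begin{equation}\label{eq:y}
\db y=a\bigl(c(t,u)-y\bigr)+\mathcal E,\qquad|\mathcal E|\le a^2\min_{1\le j\le n}|y-j| .
\end{equation}
Define
\[
m(s)=a\int_{-\infty}^se^{-a(s-s')}\bigl\la c(t,u)\bigr\ra(s')\,ds'\in[0,n].
\]
Both $m$ and $\la y\ra$ are bounded, and $(\la y\ra-m)'=-a(\la y\ra-m)+\la\mathcal E\ra$. Hence $|\la y\ra-m|\le a(1+\|y\|_\infty)$. Lemma~\ref{lem:scalar}(1) gives $|y-\la y\ra|\le2C_0a(n+\|y\|_\infty)$. Together these give
\[
\|y-m\|_\infty\le(1+2C_0)\,a\,\bigl(2n+\|y-m\|_\infty\bigr),
\]
and so $\|y-m\|_\infty\le\frac14$ by \eqref{eq:a}.

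Apply Lemma~\ref{lem:itinerary} to $u$. The action of $(x,j\varepsilon)$ depends only on $j$, so $\ell$ is not constant, and $s_0=\inf\ell^{-1}(k)$ is finite. For $s<s_0$ we have $c(t,u)\ge k+1$ outside a set of $s$ of measure at most $\Theta$. Thus $m\ge(k+1)(1-a\Theta)\ge k+\frac34$ on $(-\infty,s_0]$. It follows that $w=y-k$ satisfies
\begin{equation}\label{eq:before}
\re w\ge\tfrac12\qquad\text{for }s\le s_0 .
\end{equation}

For $s>s_0$ we have $c(t,u)=k$, so \eqref{eq:y} gives $\db w=fw$ with $f$ measurable and $|f|\le2a$. Extend $f$ by zero. On $\{s>s_0\}$ the function $e^{-\Phi_f}w$ is holomorphic, real on the boundary, and $O(e^{2as})$. After doubling in the case of strips, this region is a punctured disc, and the singularity is removable because $2a<\pi$. By \eqref{eq:before} the function has winding number zero along $\{s=s_0\}$. It therefore has no zero in the closed disc, the center included. Consequently
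\begin{equation}\label{eq:after}
|w|\ge C^{-1}e^{-2as}\qquad\text{for }s\ge s_0 .
\end{equation}
The first assertion follows from \eqref{eq:before} and \eqref{eq:after}.

Since $D_U\p_sU=0$, (A2) gives $\p_sU=e^{-\mu s}(\xi+o(1))$, where $\xi$ is an eigenvector of $A_x\oplus(i\p_t+a)$ with eigenvalue $\mu>0$. Integrating and comparing with \eqref{eq:after}, we find $\mu\le2a$. By the choice of $a$, we must have $\mu=a$, and $\xi$ is a constant in $0\oplus\KK$. This proves \eqref{eq:clock}.
\end{proof}

\medskip\noindent\textbf{Step 3}

\begin{claim}\label{claim:universal}
Let $U$ be as in Claim~\ref{claim:clock}, and let $\eta\ne0$ be a solution of $D_U^*\eta=0$ that tends to $0$ at both ends. There is an invariant variation $Y'$ of $J_Y$, with compact support in $\mathcal O$, such that $\int\la\eta,Y'\p_sU\ra\ne0$.
\end{claim}

\begin{proof}[Proof of Claim]
By (A2), $\eta=e^{\lambda s}(\zeta+o(1))$ as $s\to+\infty$, where $\zeta$ is an eigenvector with eigenvalue $\lambda<0$. If $\lambda\le-\kappa$, then $e^{\kappa s}\eta$ is bounded, contrary to (S2). So $\lambda\in(-\kappa,0)$, and $\zeta$ is fixed by $\stab(x)$ by (S1). As an eigenvector, $\zeta$ vanishes nowhere. It therefore extends to a nowhere zero invariant vector field $X$, tangent to $M\times\CC$, on a neighborhood of $\widehat S\times\{k\varepsilon\}$, where $S=G\cdot x$.

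Let $\tau=\frac12|z-k\varepsilon|^2$. On this neighborhood let $Y_0$ be the variation of $J_Y$ of least pointwise norm with $Y_0X=\nabla\tau$. It is smooth and invariant, and $|Y_0|\le C|z-k\varepsilon|$. Since $Y_0$ is symmetric, \eqref{eq:clock} gives
\begin{align*}
\la\eta,Y_0\p_sU\ra=\la Y_0\eta,\p_sU\ra&=e^{\lambda s}\bigl(d\tau(\p_sU)+o(e^{-2as})\bigr)\\
&=e^{(\lambda-2a)s}\bigl(-a|\alpha|^2+o(1)\bigr).
\end{align*}
Let $\gamma\geq 0$ be an invariant function on $\TT\times M$, supported close to $\widehat S$ and equal to $1$ near $\widehat S$. Choose $s_1$ such that, for $s\ge s_1$ and all $t$, the expression above is negative and $\gamma(t,u)=1$. Let $\varphi\ge0$ be a nonzero function with compact support in $(0,\delta)$, and put $Y'=\gamma\,\varphi(|z-k\varepsilon|)\,Y_0$.

For small $\delta$ this is an invariant variation with compact support in $\mathcal O$. By Claim~\ref{claim:clock}, it vanishes along $U$ for $s\le s_1$ once $\delta$ is small. So $\la\eta,Y'\p_sU\ra\le0$ everywhere. The inequality is strict somewhere, because $|z-k\varepsilon|$ takes every value in $(0,\delta)$.
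\end{proof}

Fix two distinct orbits of generators, and consider the section in (A4) with $Y\in\mathcal Y$ as a parameter. Its linearization at a zero $(U,Y)$ has closed range of finite codimension. An element $\eta$ of the annihilator solves $D_U^*\eta=0$ and decays exponentially at both ends. The map $Y\mapsto J_Y$ is pointwise a diffeomorphism onto the compatible almost complex structures. By the density property of $\mathcal Y$, the element $\eta$ is therefore orthogonal to $Y'\p_sU$ for all $Y'$ as in Claim~\ref{claim:universal}. Hence $\eta=0$.

The universal space of trajectories is thus a smooth separable Banach manifold, and its projection to $\mathcal Y$ is Fredholm. By the Sard--Smale theorem the regular values form a residual set. Intersecting these sets over the finitely many pairs of orbits, we obtain data whose nonconstant trajectories are all regular. Constant trajectories are always regular, and Lemma~\ref{lem:submersion} completes the proof.
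\end{proof}

\section{Equivariant Floer moduli spaces}\label{sec:moduli}

\subsection{Moduli spaces of trajectories}
For distinct orbits $S,S'$ of generators, let $\mathcal M(S,S')$ be the space of trajectories from $S$ to $S'$ modulo translation.

\begin{proposition}\label{prop:moduli}
Let $(H,J)$ be Morse-Bott-Smale.
\begin{enumerate}
\item Each $\mathcal M(S,S')$ is a smooth $G$-manifold of the expected dimension, and its evaluation maps to $S$ and $S'$ are equivariant fiber bundles. In particular, all the fiber products that parametrize broken trajectories are transverse.
\item If a closed subgroup $K$ acts trivially on $\TT$, then every trajectory of the restricted datum on $M^K$ is regular.
\item If $J'$ is invariant, agrees with $J$ outside a fixed compact set, and is sufficiently $C^2$-close to $J$, then $(H,J')$ is Morse-Bott-Smale.
\end{enumerate}
\end{proposition}

\begin{proof}
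The moduli spaces are manifolds by (A4). The group acts on them continuously by diffeomorphisms, hence smoothly, and a smooth equivariant map to an orbit is a fiber bundle. This gives (1). The cokernel for a trajectory in $M^K$ is the $K$-fixed part of its cokernel in $M$, which gives (2).

For (3), choose $\kappa>0$ so that no $A_x$ has a nonzero eigenvalue in $[-2\kappa,2\kappa]$. Let $D_u^*\eta=0$ with $e^{\kappa s}\eta$ bounded. By (A2), $\eta$ converges at $-\infty$ to some $\zeta\in\ker A_{x_-}$. If $\xi\in\ker D_u$ comes from the Lie algebra, then $\int_\TT\la\eta,\xi\ra\,dt$ is independent of $s$ and tends to $0$ at $+\infty$. So $\zeta$ is orthogonal to $T_{x_-}(G\cdot x_-)=\ker A_{x_-}$. Thus $\zeta=0$, and $\eta=0$ by regularity. All trajectories are therefore $\kappa$-regular, and by Lemma~\ref{lem:compact}(2) this remains true for $J'$. The Hessians for $J'$ have the same kernels and no nonzero eigenvalue in $[-\kappa,\kappa]$. So by (A2), $\kappa$-regularity implies regularity for $J'$.
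\end{proof}

Part (1) gives the Floer-theoretic form of the first two assumptions of Austin--Braam, as listed in \cite[Assumption 4.1]{BHN}. Indeed, the trajectories leaving a single generator are cut out transversely, and so each nonconstant one lowers the index by at least one.

\begin{remark}
The third assumption of Austin--Braam concerns orientations. In Floer theory this is a separate topological question, which we do not address. Nor do we construct smooth corner structures on the compactified moduli spaces, as a Cartan model or a Floer homotopy type would require. Finally, Theorem~\ref{thm:main} does not identify the normal bundles of the fixed moduli spaces, so it does not remove the hypotheses from the localization theorems of \cite{SS,BLM}.
\end{remark}

\subsection{Lagrangian Floer complexes}

\begin{proof}[Proof of Corollary~\ref{cor:lag}]
Apply Theorem~\ref{thm:main} to $H=0$ and an invariant almost complex structure of contact type at infinity. Let $(H',J')$ be the resulting datum on $M\times V_\CC$. Its Hamiltonian flow $\phi^t$ is equivariant, and it is complete by convexity. The substitution $u(s,t)\mapsto(\phi^t)^{-1}u(s,t)$ identifies its trajectories with the $(\phi^t)^*J'_t$-holomorphic strips between $L_0\times V$ and $(\phi^1)^{-1}(L_1\times V)$. It also identifies the Hessians and the linearized operators.
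\end{proof}

When $G$ is finite, the Floer complex of this pair over $\mathbb F_2$ is a finite complex on which $G$ acts by permuting the intersection points. By Proposition~\ref{prop:moduli}(2), the same almost complex structure defines the Floer complexes of all the fixed loci. Complexes of this kind are compared with the homotopy coherent definition of equivariant Floer cohomology in \cite{HLS1}.

\subsection{Loop rotation}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
Let $G$ be $\R/\ZZ$ or its subgroup of order $k$, acting by rotation on $\TT$ and trivially on $M$. Theorem~\ref{thm:main} gives a Morse-Bott-Smale stabilization $(H',J')$ on $M\times V_\CC$. On each factor added by a move of the second kind, extend the action of $G$ to a unitary action of $\R/\ZZ$ that commutes with $\Lambda$. Call the resulting action on $V_\CC$ $R_t$, and let $Q$ be the Hermitian form that generates it. The substitution $v=R_tv'$ transforms $(H',J')$ into
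\[
H''_t(m,v')=H'_t(m,R_tv')-Q(v'),\qquad J''_t=R_t^*J'_t ,
\]
and it identifies generators, trajectories and linearized operators. The invariance of $(H',J')$ says exactly that $(H''_{t+\theta},J''_{t+\theta})=(H''_t,J''_t)$ for $\theta\in G$, and the action on loops becomes plain rotation. Making the same substitution after each move turns the moves into those listed in the corollary.
\end{proof}

\section{Examples}\label{sec:examples}

The first example is a Floer version of the index obstruction in \cite[Example 5.2]{BHN}. It also shows what the stabilization does to the index.

\begin{example}[A cotangent bundle]\label{ex:index}
Let $W\ne0$ be an orthogonal representation of $G$ with $W^G=0$. Let $X$ be the product of a circle, with angle $\theta$, and the unit sphere of $W\oplus\R$, with height function $h$. In $M=T^*X$ take $H=0$, let $L_0$ be the zero section, and let $L_1$ be the graph of $df$, where $f=(3-h)\cos\theta$. The Lagrangians meet transversely in four fixed points.

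The fixed locus consists of two copies of $T^*S^1$, one over each pole. In each copy the Lagrangians bound two lunes, and for every invariant $J$ each lune carries a holomorphic strip \cite{dSRS}. The normal Hessian of $f$ over the pole $h=\pm1$ is $\pm\cos\theta$ times the identity. Over one of the two poles, the normal operator of these strips therefore has equivariant index $-[W]$. So no invariant $J$ is regular.

Such a strip $u$ survives Constructions~\ref{con:thick} and~\ref{con:resolve} as the trajectory $(u,0)$. If it runs from $Z_{j_-}$ to $Z_{j_+}$, its index in the directions normal to $T^*S^1$ becomes $(j_--j_+)[E]-[W]$. The variations in $E$ map the added kernel onto the old cokernel.
\end{example}

The proof of Theorem~\ref{thm:stabilization} depends on the ordering of the generators by action. The second example shows that the conclusion of Theorem~\ref{thm:main} can fail when trajectories form a cycle.

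\begin{example}[A blow-up]\label{ex:blowup}
Let $M$ be the blow-up of $\CC^2$ at the origin, with a $U(2)$-invariant K\"ahler form that is standard outside a compact set. Let $G=\ZZ_2$ act by $-1$. Let $L_0,L_1$ be the proper transforms of $\R^2$ and $i\R^2$, and take $H=0$. Convexity holds, but exactness does not. The fixed locus is the exceptional curve $\CC P^1$, and both Lagrangians meet it in the equator $\R P^1$. The normal bundle of $\CC P^1$ has degree $-1$. So a hemisphere $\Delta$, with boundary on $L_0$, has normal Maslov index $-1$.

Suppose that some stabilization on $M\times V_\CC$ has nondegenerate generators and only regular strips. Restrict it to the fixed locus $\CC P^1\times V^G_\CC$. The result is a stabilization of a pair of equators in the sphere, and its strips are again regular. This pair is monotone with minimal Maslov number $2$ and has nonzero Floer homology over $\mathbb F_2$. So the fixed locus contains a generator $x$.

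Perturb the almost complex structure on the fixed locus generically. Consider the strips of index $2$ from $x$ to itself in the class obtained by attaching $\Delta$ along $t=0$. By Oh's analysis \cite{Oh}, the ends of their one-dimensional moduli space correspond to broken strips and to discs in the class $\Delta$ through $x(0)$. The number of such discs is odd, as it is for the standard complex structure. Hence there is a broken strip in this class, made of two strips of index $1$. Now let the perturbation tend to zero. Neither strip can degenerate, because nonconstant strips of the limiting datum have index at least $1$ and bubbles have index at least $2$.

We obtain two fixed strips of the given datum whose normal indices add up to the normal Maslov index of $\Delta$. That index is still $-1$, since the added normal directions form a trivial bundle with constant boundary condition. One of the two strips therefore has negative normal index and is not regular in $M\times V_\CC$. This is a contradiction, so no stabilization is Morse-Bott-Smale.
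\end{example}

\end{document}
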